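\documentclass[11pt, a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\U}{\mathrm U}
\newcommand{\OO}{\mathrm O}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\hyp}{\mathbf H}
\newcommand{\A}{\mathcal A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Real trace fields and rank one matrices]{Hyperbolic Kleinian groups with real trace fields: a proof by rank one matrices}
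\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of J.~Kim and S.~Kim says that a nonelementary discrete subgroup of $\SU(n,1)$ or $\Sp(n,1)$ with real traces leaves invariant a totally geodesic submanifold of constant negative curvature. We give a short proof by linear algebra that treats both groups at once. The real span of the group contains a rank one matrix, and two traces involving this matrix produce the submanifold. We also recover their theorem on irreducible groups, without assuming discreteness.
\end{abstract}

\maketitle

\section{Introduction}

The traces of a Kleinian group carry geometric as well as arithmetic information. The classical example is Maskit's theorem \cite[Theorem V.G.18]{Mas}: a nonelementary discrete subgroup of $\mathrm{SL}(2,\C)$ with real traces preserves a plane in hyperbolic $3$-space.

Analogues in complex and quaternionic hyperbolic geometry were first found in low dimensions, by computing matrix entries. Cunha--Gusevskii \cite{CG} and Fu--Li--Wang \cite{FLW} treated $\SU(2,1)$, Kim--Kim \cite{KK14} treated $\SU(3,1)$, and Kim \cite{Kim} treated $\Sp(2,1)$ under a normalizing assumption. Kim--Kim \cite{KK16} then obtained the following two theorems in all dimensions.

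\begin{theorem}\label{thm:su}
A nonelementary discrete subgroup $\Gamma$ of $\SU(n,1)$ with real trace field leaves invariant a totally geodesic submanifold of $\hyp^n_\C$ of constant negative curvature. More precisely, $\Gamma$ can be conjugated into $\mathrm S(\U(n-m)\oplus\OO(m,1))$ for some $2\le m\le n$, or into $\SU(n-1)\oplus\SU(1,1)$.
\end{theorem}

In $\Sp(n,1)$ the trace still means the sum of the diagonal entries. It is not invariant under conjugation, and this is what makes the quaternionic case the harder one.

\begin{theorem}\label{thm:sp}
A nonelementary discrete subgroup $\Gamma$ of $\Sp(n,1)$ with real trace field leaves invariant a totally geodesic submanifold of $\hyp^n_\HH$ of constant negative curvature, not isometric to $\hyp^1_\HH$. More precisely, $\Gamma$ can be conjugated into $\Sp(n-m)\oplus\OO(m,1)$ for some $2\le m\le n$, or into $\Sp(n-1)\oplus\SU(1,1)$.
\end{theorem}

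The proof in \cite{KK16} passes to the Zariski closure of $\Gamma$ and applies the structure theory of real algebraic groups. It lists the possible noncompact factors using the classification of totally geodesic submanifolds, and then excludes the unwanted ones by trace computations. The same scheme is used for commutative trace skew-fields in \cite{KK18}. For irreducible subgroups of $\SU(n,1)$ there are more direct arguments. Acosta \cite{Ac} showed that an irreducible complex representation with real character is real or quaternionic, and Cano--Castro--Gusevskii \cite[Theorem 4.5]{CCG} conjugate irreducible subgroups of $\SU(n,1)$ with real traces into $\SO(n,1)$ without assuming discreteness. These results do not address $\Sp(n,1)$.

The purpose of this paper is to prove Theorems \ref{thm:su} and \ref{thm:sp} by one elementary argument, which needs no algebraic groups, representation theory or classification. We work in the real algebra $\A$ spanned by $\Gamma$. A rescaled limit of group elements yields a rank one matrix $p\in\A$ whose image is spanned by a null vector $u$. Comparing $\tr(pa)$ with $\tr(papa)$ for $a\in\A$ shows that the Hermitian form on $\A u$ takes its values in a single real line. That line is either real or purely imaginary, and these are the two alternatives in the theorems.

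Several ingredients have earlier sources. Rescaled limits of matrices are a standard device, used for instance by Furstenberg \cite{Fu}. Rank one spectral projectors are used to extract information from traces in \cite{CCG}. The real span of the orbit of a null vector appears in \cite{KK14}, and a real/imaginary alternative appears in \cite{FLW,Kim}. Lemma \ref{lem:commute} below is a version for null vectors of the estimate behind Criterion~I of \cite{KK16}. The step that replaces the structure theory and the case analysis is Proposition \ref{prop:line}.

We also recover the result of \cite{KK16} on irreducible groups.

\begin{theorem}\label{thm:irr}
Let $n\ge2$, and let $\Gamma$ be an irreducible subgroup of $\SU(n,1)$ $($resp.\ $\Sp(n,1))$ with real trace field, discrete or not. Then $\Gamma$ is conjugate to a subgroup of $\SO(n,1)$ $($resp.\ $\OO(n,1))$ whose Zariski closure contains $\SO(n,1)$.
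\end{theorem}

The density assertion is a known property of irreducible subgroups of $\OO(n,1)$; see Benoist--de la Harpe \cite{BH}, and Di Scala--Olmos \cite{DO} for connected groups. We include a proof in Section \ref{sec:irr}. That section is not needed for Theorems \ref{thm:su} and \ref{thm:sp}.

\section{Preliminaries}

\subsection{Complex and quaternionic hyperbolic spaces}

Let $\F$ be $\R$, $\C$ or $\HH$, and regard the columns $\F^{n+1}$ as a right vector space. With $J=I_n\oplus(-1)$, put
\[
x^\dagger=x^*J,\qquad a^\dagger=Ja^*J,\qquad \ip{x}{y}=y^\dagger x
\]
for columns $x,y$ and square matrices $a$, where $*$ is the conjugate transpose. The operation $\dagger$ reverses products. The group $\U(n,1;\F)=\{g \mid g^\dagger g=I\}$ is $\OO(n,1)$, $\U(n,1)$ or $\Sp(n,1)$, and $\U(k;\F)$ denotes its compact analogue.

A nonzero vector $x$ is \emph{negative} if $\ip xx<0$ and \emph{null} if $\ip xx=0$. The negative lines form $\hyp^n_\F$ and the null lines form $\partial\hyp^n_\F$. Since the signature is $(n,1)$, the orthogonal complement of a negative vector is positive definite, and \emph{two null vectors are orthogonal only if they span the same line}.

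For $\F=\C$ or $\HH$ we scale the metric to have minimal curvature $-4$. The negative vectors of $0\oplus\R^{m+1}$, for $m\ge 2$, and of $0\oplus\C^2$ then define totally geodesic submanifolds $\hyp^m_\R$ and $\hyp^1_\C$, of constant curvature $-1$ and $-4$ respectively. The space $\hyp^1_\HH$ has dimension $4$ and curvature $-4$. See \cite{ChG} for this background.

\subsection{Traces}

For a scalar $c$ and a matrix $a$, let $c\,a$ be the matrix obtained by multiplying each entry on the left by $c$. Then $(c\,a)b=c\,(ab)$ and $\tr(c\,a)=c\tr(a)$. Since $\re(cd)=\re(dc)$ for scalars, any column $x$ and row $r$ satisfy
\begin{equation}\label{eq:cyc}
\re\tr(xr)=\re(rx).
\end{equation}
These are the only properties of the trace that we use, apart from additivity.

\begin{definition}
The \emph{trace field} of $\Gamma<\U(n,1;\F)$ is the skew field generated over $\mathbb Q$ by the traces of its elements. It is \emph{real} if it lies in $\R$, that is, if all these traces are real.
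\end{definition}

\subsection{Nonelementary groups}

A discrete group is \emph{nonelementary} if its limit set has more than two points. A group is \emph{irreducible} if it preserves no proper nonzero $\F$-subspace of $\F^{n+1}$. We need only the following standard consequence of either hypothesis.

\begin{lemma}\label{lem:N}
Suppose that $\Gamma<\U(n,1;\F)$ is discrete and nonelementary, or that it is irreducible and $n\ge2$. Then
\begin{itemize}
\item[(N)] $\Gamma$ is unbounded, and it preserves no set of one or two points of $\partial\hyp^n_\F$.
\end{itemize}
\end{lemma}

\begin{proof}
A bounded group fixes a point of $\hyp^n_\F$, and two boundary points span a proper subspace when $n\ge2$. This settles the irreducible case.

Let $\Gamma$ be discrete and nonelementary. It is unbounded, and it cannot preserve a pair of boundary points, since such a pair would contain the limit set. Suppose that it fixes a boundary point $\xi$. If $\Gamma$ has no loxodromic element, it preserves the horospheres at $\xi$, and its limit set lies in $\{\xi\}$. Otherwise take a loxodromic $g\in\Gamma$ with attracting point $\xi$. For $h\in\Gamma$ the elements $g^{-k}hg^k$, $k\ge0$, stay bounded, because geodesic rays ending at $\xi$ stay a bounded distance apart. By discreteness $h$ commutes with a nontrivial power of $g$. So $\Gamma$ preserves the pair of fixed points of $g$. Both cases are impossible.
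\end{proof}

\section{Complex and quaternionic hyperbolic Kleinian groups}\label{sec:main}

We begin with the source of rank one matrices.

\begin{lemma}\label{lem:limit}
If $\Gamma<\U(n,1;\F)$ is unbounded, there are $\gamma_k\in\Gamma$, real numbers $r_k\to\infty$ and null vectors $u,v$ such that $\gamma_k/r_k\to uv^\dagger$ and the last coordinate of $u$ is $1$.
\end{lemma}

\begin{proof}
Choose $\gamma_k$ with $r_k=\|\gamma_k\|\to\infty$ such that $\gamma_k/r_k$ converges, say to $t\ne0$. Dividing $\gamma_k^\dagger\gamma_k=\gamma_k\gamma_k^\dagger=I$ by $r_k^2$ gives $t^\dagger t=tt^\dagger=0$. By $t^\dagger t=0$, the form vanishes on the image of $t$, so this image is a null line. It is spanned by a vector $u$ with last coordinate $1$, and $t=uv^\dagger$ for some $v\neq0$. Finally $0=tt^\dagger=u\ip vv u^\dagger$, so $v$ is null.
\end{proof}

For the rest of this section, $\F$ is $\C$ or $\HH$, and $\Gamma<\U(n,1;\F)$ satisfies (N) and has real trace field. Let $\A$ be the real linear span of $\Gamma$. It is closed under products, under limits, and under $\dagger$, since $\gamma^\dagger=\gamma^{-1}$. Every element of $\A$ has real trace.

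Take $u,v$ from Lemma \ref{lem:limit}, so that $t=uv^\dagger\in\A$. By (N), some $\gamma\in\Gamma$ moves the line of $v$. Hence $q=v^\dagger\gamma v$ is nonzero, and
\[
p=t\gamma t^\dagger=uqu^\dagger\in\A .
\]

The next lemma lets us move scalars past $u$. It is trivial for $\F=\C$.

\begin{lemma}\label{lem:commute}
If $d\in\F$ and $udu^\dagger$ has real trace, then $udu^\dagger=d\,(uu^\dagger)$.
\end{lemma}

\begin{proof}
Write $u=(u_1,\dots,u_n,1)^t$, so that $\sum|u_l|^2=1$. The trace of $udu^\dagger$ is $\sum u_ld\bar u_l-d$. By \eqref{eq:cyc} its real part is $\re(d\,u^\dagger u)=0$, so $\sum u_ld\bar u_l=d$. Therefore
\[
\sum_{l=1}^n|u_ld-du_l|^2=2|d|^2-2\re\Big(\sum_{l=1}^n u_ld\bar u_l\,\bar d\Big)=0 ,
\]
and $d$ commutes with every coordinate of $u$.
\end{proof}

\begin{proposition}\label{prop:line}
For every $a\in\A$, the scalar $c=q\,u^\dagger au$ is real.
\end{proposition}

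\begin{proof}
Both $p=uqu^\dagger$ and $pap=u(cq)u^\dagger$ lie in $\A$. By Lemma \ref{lem:commute}, $pap=cq\,(uu^\dagger)=c\,p$, and so
\[
\tr(papa)=c\tr(pa).
\]
These two traces are real, so \eqref{eq:cyc} computes them: $\tr(pa)=\re c$ and $\tr(papa)=\re(c^2)$. Thus $\re(c^2)=c\re c$. Taking real parts gives $(\re c)^2-|\im c|^2=(\re c)^2$, that is, $\im c=0$.
\end{proof}

It remains to choose a basis.

\begin{theorem}\label{thm:structure}
Let $\F$ be $\C$ or $\HH$, and let $\Gamma<\U(n,1;\F)$ satisfy $(\mathrm N)$ and have real trace field. Then $\Gamma$ is conjugate in $\U(n,1;\F)$ to a subgroup of $\U(n-m;\F)\oplus\OO(m,1)$ for some $2\le m\le n$, or of $\U(n-1;\F)\oplus\SU(1,1)$.
\end{theorem}

\begin{proof}
Consider the $\Gamma$-invariant real vector space $W=\A u$. Since $\ip{au}{bu}=u^\dagger b^\dagger au$, Proposition \ref{prop:line} shows that the values of the form on $W$ lie in the real line $L=\R q^{-1}$. They fill $L$, because (N) gives $\gamma\in\Gamma$ with $\ip{\gamma u}{u}\ne0$. As the form is Hermitian, $\bar L=L$. So $L$ is either $\R$ or purely imaginary.

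\smallskip
{\bf Case 1}: $L=\R$. One of the vectors $u\pm\gamma u$ is negative, so the form makes $W$ a real quadratic space of signature $(m,1)$ with $m\ge1$. If $m=1$, the two null lines of $W$ give an invariant pair of boundary points, contrary to (N). Hence $m\ge2$. Choose an orthonormal real basis $e_1,\dots,e_{m+1}$ of $W$ with $e_{m+1}$ negative. In this basis $\Gamma$ acts by matrices in $\OO(m,1)$.

\smallskip
{\bf Case 2}: $L$ is purely imaginary. There is a unit $\lambda\in\F$ with $\bar\lambda L\lambda=\R i$. Replacing $W$ by the invariant space $W\lambda$, we may assume that $L=\R i$. Then $\ip ww=0$ for all $w\in W$. Choose $x,y\in W$ with $\ip xy=i/2$, and put
\[
e_1=x+yi,\qquad e_2=x-yi .
\]
Then $\ip{e_1}{e_1}=1$, $\ip{e_2}{e_2}=-1$ and $\ip{e_1}{e_2}=0$.

Given $w\in W$, subtract a real combination of $x$ and $y$ to make it orthogonal to both. The result has square zero and is orthogonal to the negative vector $e_2$, so it vanishes. Thus $W=x\R\oplus y\R$. It follows that $\Gamma$ preserves $x\C\oplus y\C$ and commutes with the conjugation $xz+yz'\mapsto x\bar z+y\bar z'$, which exchanges $e_1$ and $e_2$. So each $g\in\Gamma$ satisfies
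\[
ge_1=e_1\alpha+e_2\beta,\qquad ge_2=e_1\bar\beta+e_2\bar\alpha
\]
with $\alpha,\beta\in\C$, and $|\alpha|^2-|\beta|^2=\ip{ge_1}{ge_1}=1$. This is a matrix in $\SU(1,1)$.

\smallskip
In both cases the $e_l$ are orthonormal in $\F^{n+1}$, the last one is negative, and their $\F$-span is $\Gamma$-invariant. Its orthogonal complement is positive definite and $\Gamma$-invariant. An orthonormal basis of the complement, followed by the $e_l$, gives the columns of the required conjugating matrix.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:su} and \ref{thm:sp}]
By Lemma \ref{lem:N}, Theorem \ref{thm:structure} applies. The two block groups preserve $\hyp^m_\R$ and $\hyp^1_\C$ respectively. Both submanifolds have constant negative curvature, and neither is isometric to $\hyp^1_\HH$. This proves Theorem \ref{thm:sp}. If $\Gamma<\SU(n,1)$, multiply the conjugating matrix by a unit complex number to give it determinant $1$. Intersecting the block groups with $\SU(n,1)$ then gives the groups in Theorem \ref{thm:su}.
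\end{proof}

\section{Irreducible groups}\label{sec:irr}

For $x,y\in\R^{n+1}$ put $x\wedge y=xy^\dagger-yx^\dagger$. These matrices span $\mathfrak{so}(n,1)$. The following lemma is a special case of the real Jordan decomposition in algebraic groups.

\begin{lemma}\label{lem:jordan}
Let $G$ be a Zariski closed subgroup of $\OO(n,1)$. Suppose that $g\in G$ satisfies $gx=\lambda x$ and $gy=\lambda^{-1}y$, where $x,y\in\R^{n+1}$, $|\lambda|>1$ and $\ip xy\ne0$. Then $x\wedge y$ lies in the Lie algebra of $G$.
\end{lemma}

\begin{proof}
The vectors $x,y$ are null, since $\lambda^2\ne1$. For $s\in\R\setminus\{0\}$, let $h(s)$ multiply $x$ by $s$ and $y$ by $s^{-1}$, and fix $\{x,y\}^\perp$ pointwise. Then $g^j=h(\lambda^j)\rho^j$, where $\rho$ lies in the compact orthogonal group of $\{x,y\}^\perp$.

Let $P$ be a polynomial vanishing on $G$, and expand $P(h(s)\rho^j)=\sum_l P_l(\rho^j)s^l$, a finite Laurent sum whose coefficients $P_l$ are polynomials. Suppose that some $P_l(\rho^{j_0})$ is nonzero, and choose such a pair $(l,j_0)$ with $l$ maximal. By compactness there is a sequence of integers $j\to+\infty$ along which $\rho^j\to\rho^{j_0}$. Along it, $0=\lambda^{-jl}P(g^j)\to P_l(\rho^{j_0})$, a contradiction. Taking $j=0$ now gives $P(h(s))=0$. Hence $h(s)\in G$ for all $s$, and $h'(1)=(x\wedge y)/\ip xy$.
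\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:irr}]
By Lemma \ref{lem:N}, Theorem \ref{thm:structure} applies, and irreducibility leaves only the first alternative with $m=n$. So we may assume that $\Gamma<\SO(n,1)$ (resp.\ $\Gamma<\OO(n,1)$). Let $\mathfrak g$ be the Lie algebra of its Zariski closure, and take $\gamma_k/r_k\to uv^\dagger$ from Lemma \ref{lem:limit} with $\F=\R$.

We claim that $x\wedge y\in\mathfrak g$ whenever $x=\alpha u$ and $y=\beta v$ with $\alpha,\beta\in\Gamma$. This is clear if $x$ and $y$ are proportional, so assume that $\ip xy\ne0$. The elements $g_k=\alpha\gamma_k\beta^{-1}$ satisfy
\[
g_k/r_k\to xy^\dagger,\qquad g_k^{-1}/r_k\to yx^\dagger .
\]
These limits have the simple eigenvalue $\ip xy$, with eigenvectors $x$ and $y$ respectively. So for large $k$, the matrices $g_k$ and $g_k^{-1}$ have real eigenvectors $x_k\to x$ and $y_k\to y$ with eigenvalues of modulus greater than $1$. The two eigenvalues agree because $\ip{x_k}{y_k}\ne0$. Lemma \ref{lem:jordan} gives $x_k\wedge y_k\in\mathfrak g$, and the claim follows in the limit.

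By irreducibility, each of $\Gamma u$ and $\Gamma v$ spans $\R^{n+1}$. Hence $\mathfrak g=\mathfrak{so}(n,1)$. The Zariski closure therefore contains the identity component of $\SO(n,1)$, which is Zariski dense in $\SO(n,1)$ because $\SO(n+1,\C)$ is connected.
\end{proof}

\begin{remark}
Theorem 1.6 in the arXiv version of \cite{KK16} is phrased as an equivalence. The converse of Theorem \ref{thm:irr} is immediate in $\SU(n,1)$. In $\Sp(n,1)$ it is immediate in the form that some conjugate of $\Gamma$ has real traces, which is all one can ask since the trace is not a conjugacy invariant. Zariski density in $\OO(n,1)$ has to be understood as in Theorem \ref{thm:irr}, as lattices in $\SO(n,1)$ show. Fuchsian subgroups of $\SU(1,1)$ show that $n\ge2$ is necessary.
\end{remark}

\begin{thebibliography}{KK18}

\bibitem[Ac]{Ac} M. Acosta, \emph{Character varieties for real forms}, arXiv:1610.05159.

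\bibitem[BH]{BH} Y. Benoist and P. de la Harpe, \emph{Adh\'erence de Zariski des groupes de Coxeter}, Compos. Math. 140 (2004), 1357--1366.

\bibitem[CCG]{CCG} \'A. Cano, H. Castro and N. Gusevskii, \emph{Splitting fields of complex hyperbolic groups: matrix extraction, Hermitian descent, and spectral fields}, arXiv:2610.10894.

\bibitem[ChG]{ChG} S. S. Chen and L. Greenberg, \emph{Hyperbolic spaces}, in: Contributions to Analysis, Academic Press, 1974, 49--87.

\bibitem[CG]{CG} H. Cunha and N. Gusevskii, \emph{A note on trace fields of complex hyperbolic groups}, Groups Geom. Dyn. 8 (2014), 355--374.

\bibitem[DO]{DO} A. J. Di Scala and C. Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001), 199--209.

\bibitem[FLW]{FLW} X. Fu, L. Li and X. Wang, \emph{A characterization of Fuchsian groups acting on complex hyperbolic spaces}, Czechoslovak Math. J. 62 (2012), 517--525.

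\bibitem[Fu]{Fu} H. Furstenberg, \emph{A note on Borel's density theorem}, Proc. Amer. Math. Soc. 55 (1976), 209--212.

\bibitem[Kim]{Kim} J. Kim, \emph{Quaternionic hyperbolic Fuchsian groups}, Linear Algebra Appl. 438 (2013); arXiv:1201.0236.

\bibitem[KK14]{KK14} J. Kim and S. Kim, \emph{A characterization of complex hyperbolic Kleinian groups in dimension $3$ with trace fields contained in $\R$}, arXiv:1401.4244.

\bibitem[KK16]{KK16} J. Kim and S. Kim, \emph{Complex and quaternionic hyperbolic Kleinian groups with real trace fields}, J. Lond. Math. Soc. (2) 93 (2016); arXiv:1412.7918.

\bibitem[KK18]{KK18} S. Kim and J. Kim, \emph{Quaternionic hyperbolic Kleinian groups with commutative trace skew-fields}, arXiv:1810.03293.

\bibitem[Mas]{Mas} B. Maskit, \emph{Kleinian Groups}, Springer-Verlag, 1988.

\end{thebibliography}

\end{document}
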